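\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\area}{\operatorname{area}}

\title{\bfseries Distributed Colouring with $\chi$ Colours in Five Rounds\\ for Hyperbolic Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Hyperbolic Random Graphs (HRGs) can be coloured optimally in constant time in the CONGEST model. Our randomised algorithm, \emph{Relayed Core Colouring}, takes five rounds and with high probability uses exactly $\chi$ colours, for every power-law exponent in $(2,3)$. If local computation has to run in polynomial time, it uses $\chi+O(\sqrt{\chi}\log\chi)$ colours, still in five rounds. The best previous algorithms, due to Lakis, Lengler and Pittet, need $O((\log\log n)^2)$ rounds for $(1+\eps)\kappa$ colours, where $\kappa$ is the degeneracy, and need $\chi^{1+\eps}$ colours to finish in $O(1)$ rounds.

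We also prove that the clique number $\omega$ of an HRG is asymptotic to the size of its core, that $\chi$ exceeds $\omega$ by a constant factor, and that $\kappa$ exceeds $\chi$ by a constant factor. This answers a question of Baguley, Maus, Ruff and Skretas. It refutes one conjecture of Lakis, Lengler and Pittet and confirms another.
\end{abstract}

\section{Introduction}

In distributed vertex colouring, the vertices of a graph $G$ exchange messages with their neighbours in synchronous rounds until each has chosen a colour that differs from those of its neighbours. Messages are unrestricted in the LOCAL model and have $O(\log n)$ bits in the CONGEST model. Neither model charges for local computation. On worst-case graphs, fast algorithms cannot come close to the chromatic number $\chi$, so the usual target is $\Delta+1$ colours, where $\Delta$ is the maximum degree.

This target says little about networks with heavy-tailed degrees. A standard model of such networks is the \emph{Hyperbolic Random Graph (HRG)}~\cite{krioukov}, in which $\Delta$ is larger than $\chi$ by a power of $n$. Maus and Ruff~\cite{mausruff} initiated the study of distributed colouring on HRGs. Their constant-round CONGEST algorithms use far fewer than $\Delta$ colours, but at least $n^{1/6}\chi$. They also obtained $(1+o(1))\chi$ colours in $O(1)$ rounds of LOCAL, by collecting a large subgraph through unbounded messages.

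Lakis, Lengler and Pittet~\cite{llp} brought the number of colours in CONGEST down to $(1+\eps)\kappa$, where the degeneracy $\kappa$ is the largest minimum degree of a subgraph. For small $\eps$ this is at most $\frac43\chi$. Their algorithm takes $O((\log\log n)^2)$ rounds, and it can be made faster at the cost of more colours (see Table~\ref{tab:results}). They suggested that $\kappa$ is a barrier for efficient distributed algorithms, and that reaching $(1+o(1))\chi$ colours is hard.

\textbf{Our contribution.} We show that there is no such barrier, and that colours need not be traded for rounds. We give one algorithm, \emph{Relayed Core Colouring (RCC)}, with two options for a single local step.

\begin{theorem}\label{thm:main}
Let $G$ be an HRG with any fixed parameters $\alpha\in(1/2,1)$ and $C\in\mathbb R$. With probability $1-O(1/n)$, the following hold in the CONGEST model.
\begin{enumerate}
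\item RCC colours $G$ with exactly $\chi$ colours in five rounds.
\item With polynomial-time local computation, RCC colours $G$ with $\chi+O(\sqrt\chi\log\chi)$ colours in five rounds.
\end{enumerate}
\end{theorem}

The first item is optimal in the number of colours and, up to a constant factor, in the number of rounds. Its only superpolynomial step is that one vertex computes an optimal colouring of a subgraph. The second item improves on all three parts of~\cite[Theorem~1.1]{llp} in the number of colours, and on the first two in the number of rounds. It appears to be new even as a centralised result, where the best previous approximation ratio was $(4/3)^\alpha+o(1)$~\cite{bmrs}. We do not obtain exactly $\chi$ colours in polynomial time.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lllll}
\toprule
&\textbf{Colours}&\textbf{Rounds}&\textbf{Model}&\textbf{Local computation}\\
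\midrule
\cite{mausruff}&$(1+o(1))\chi$&$O(1)$&LOCAL&unbounded\\
\cite{mausruff}&at least $n^{1/6}\chi$&$O(1)$&CONGEST&polynomial\\
\cite{llp}&$\kappa^{1+\eps}$&$O(1)$&CONGEST&polynomial\\
\cite{llp}&$O(\kappa\log\log n)$&$O(\log\log n)$&CONGEST&polynomial\\
\cite{llp}&$(1+\eps)\kappa$&$O((\log\log n)^2)$&CONGEST&polynomial\\
\midrule
Theorem~\ref{thm:main}&$\chi+O(\sqrt\chi\log\chi)$&$5$&CONGEST&polynomial\\
Theorem~\ref{thm:main}&$\chi$&$5$&CONGEST&unbounded at one vertex\\
\bottomrule
\end{tabular}
\caption{Distributed colouring of HRGs. Here $\eps>0$ is an arbitrary constant.}\label{tab:results}
\end{table}

\textbf{Our improvement.} The algorithms of~\cite{llp} are greedy along the degree order, so their guarantees cannot go below $\kappa$. RCC instead follows the plan of the LOCAL algorithm of~\cite{mausruff}: a leader learns the subgraph of high-degree vertices and colours it. That subgraph is dense, and the difficulty is to move it through short messages in a form that can be decoded quickly. We use the many neighbours of the leader that have lower degree as relays. They cannot carry whole adjacency lists. However, every list is close to another one, and the relays can carry enough to recover the differences.

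It was not known whether $\kappa$ is really a constant factor larger than $\chi$. This was conjectured in~\cite{llp}, together with the statement $\chi=(1+o(1))\omega$, where $\omega$ is the clique number. Let $\sigma$ be the size of the \emph{core}, the clique formed by the vertices within half the radius of the disk. Whether $\omega/\sigma\to1$ was left open in~\cite{bmrs}. We settle all three questions.

\begin{theorem}\label{thm:structure}
For every fixed $\alpha\in(1/2,1)$ and $C\in\mathbb R$, with probability $1-n^{-\omega(1)}$,
\[
\frac{\omega}{\sigma}=1+o(1),\qquad
\cosh\Big(\alpha\log\frac{2}{\sqrt3}\Big)-o(1)\le\frac{\chi}{\sigma}\le\Big(\frac\pi3\Big)^{\alpha}+o(1),\qquad
\frac{\kappa}{\sigma}\ge\Big(\frac98\Big)^{\alpha}.
\]
In particular, $\chi\ge1.002\,\omega$ and $\kappa\ge1.03\,\chi$.
\end{theorem}

Thus RCC saves a constant factor in colours over every palette of size at least $\kappa$, for every $\alpha$.

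\subsection{Properties of the HRG model}

\textbf{Degrees.} The degree sequence follows a power law with exponent $2\alpha+1$, the average degree is constant, and the maximum degree is $n^{1/(2\alpha)+o(1)}$~\cite{gpp}.

\textbf{Largest clique, chromatic number, and degeneracy.} All of $\sigma\le\omega\le\chi\le\kappa+1$ have order $n^{1-\alpha}$. Baguley, Maus, Ruff and Skretas~\cite{bmrs} proved $\omega\le((4/3)^{\alpha/2}+o(1))\sigma$ and $\kappa\le((4/3)^\alpha+o(1))\sigma$. They also proved that $\kappa$ exceeds $\omega$ by a constant factor. Our proofs do not depend on these results.

\subsection{Formal definition of Hyperbolic Random Graphs}

Fix $\alpha\in(1/2,1)$ and $C\in\mathbb R$, and let $R=2\log n+C$. We use the Poissonised model, as in~\cite{mausruff,llp}.

\textbf{Vertex set.} The vertices form a Poisson process on the points $(r,\theta)\in[0,R)\times[0,2\pi)$ with intensity
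\[
\frac{n}{2\pi}\cdot\frac{\alpha\sinh(\alpha r)}{\cosh(\alpha R)-1}.
\]

\textbf{Edge set.} Two vertices are adjacent if their hyperbolic distance is at most $R$. The distance $D$ between $(r,\theta)$ and $(r',\theta')$ is given by $\cosh D=\cosh r\cosh r'-\sinh r\sinh r'\cos(\theta-\theta')$.

\textbf{Initial knowledge.} As in~\cite{llp}, vertices know $n$ and $\alpha$, but not their coordinates. They need not know $\chi$. Each has private randomness and a unique identifier in $\{1,\dots,n^b\}$ for a known constant $b$. The identifiers may be chosen adversarially after the graph has been sampled.

\section{Roadmap of the analysis}

Write $N=\Theta(n^{1-\alpha})$ for the approximate size of the core. In this overview we ignore factors $n^{O(\delta)}$, where $\delta>0$ is a small constant.

\subsection{Relayed Core Colouring}

Call a vertex \emph{inner} if its degree is at least $n^{1/2-\delta}$, and \emph{outer} otherwise. There are about $N$ inner vertices. All are adjacent to the vertex $\ell$ of largest degree, which acts as the leader.

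\textbf{Reaching the leader.} The leader has about $N^{1+\alpha}$ neighbours in a suitable annulus further out. If each of them forwards one message from a random inner neighbour, then every inner vertex delivers about $N^\alpha$ messages. This is too little for an adjacency list of length $N$. But the list of each inner vertex differs in only about $\sqrt N$ entries from that of a nearby vertex closer to the centre. Since $\alpha>1/2$, we have $N^\alpha\gg\sqrt N$. So the leader can start from its own list and recover the others one difference at a time.

\textbf{Outer vertices.} An outer vertex has only $N^{1-\Omega(1)}$ neighbours of larger degree, while any colouring of the inner vertices uses at least $(1-o(1))N$ colours. A constant number of random candidates therefore suffices, and no new colour is needed.

\subsection{Colouring in polynomial time}

After vertices of small degree are peeled off, the leader is left with a graph of bounded independence number, so it can solve the fractional colouring LP. The remaining vertices split into $O(\sqrt N)$ chains with nested neighbourhoods. Each chain behaves like the sorted items of a bin packing instance, and rounding the LP costs $O(\log N)$ colours per chain.

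\subsection{Clique number, chromatic number and degeneracy}

We represent vertices by vectors in $\mathbb R^2$ such that, near the core, adjacency is essentially the condition $|\det(u,v)|\le1$. Cliques then correspond to convex bodies contained in a rotated copy of their polar, and the Blaschke--Santal\'o inequality bounds their size. The primitive vectors of a lattice of determinant slightly above $1$ form an independent set, so random lattices give a good colouring.

\section{Discussion and open problems}

The main remaining question is whether exactly $\chi$ colours can be reached with polynomial-time local computation. By Theorem~\ref{thm:reduction}, it would suffice to colour the inner subgraph optimally with a centralised polynomial-time algorithm.

The exponent of our polynomial running time depends on $\alpha$, and nearly all the work falls on one vertex. The algorithms of~\cite{llp} are much lighter in this respect. It would be interesting to get below $\kappa$ colours with a rule as simple as theirs. We do not claim that five is the least possible number of rounds. Finally, Theorem~\ref{thm:structure} confines $\chi/\sigma$ to a short interval but does not determine it.

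\section{Further related work on distributed colouring}

\paragraph{Lower bounds.} On general graphs, colouring with $\chi$ colours needs nearly linearly many rounds even for constant $\chi$ and even in LOCAL~\cite{coiteux}. On HRGs, maximal independent set and maximal matching need $\Omega(\log\log n/\log\log\log n)$ rounds~\cite{mrss}. By Theorem~\ref{thm:main}, optimal colouring of HRGs is strictly faster than both.

\paragraph{Origins of the tools.} The split into inner and outer vertices and the use of degrees as priorities come from~\cite{mausruff}. Trying several colours at once goes back to Schneider and Wattenhofer~\cite{sw}. Our decoding is a randomised form of the set reconciliation method of Minsky, Trachtenberg and Zippel~\cite{mtz}, and linking sets with small differences is the idea behind spanning trees of low crossing number~\cite{cw}. Montealegre, Perez-Salazar, Rapaport and Todinca~\cite{mprt} reconstruct graphs of any small hereditary class from one short fingerprint per vertex, by exhaustive search. Our relays serve to avoid such a search.

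The LP rounding follows work on bin packing~\cite{kk,epr}. The determinant form of adjacency is a finite-radius version of the classical description of horocycles by vectors~\cite{penner}. For Euclidean random geometric graphs, McDiarmid and M\"uller~\cite{mm} found a gap between $\chi$ and $\omega$ that is likewise tied to packing density.

\section{Preliminaries}

\paragraph{Notation and terminology.} An event holds \emph{with high probability} (w.h.p.) if it has probability $1-O(1/n)$, and \emph{with extremely high probability} (w.e.h.p.) if it has probability $1-n^{-\omega(1)}$. Hidden constants may depend on $\alpha$, $C$ and $b$, and $n$ is always sufficiently large. We write $\Gamma(v)$ and $\Gamma[v]$ for the open and closed neighbourhood of $v$, and $\deg^+(v)$ for the number of neighbours of degree at least $\deg(v)$. We set
\[
N:=ne^{-\alpha R/2}=\Theta(n^{1-\alpha}),\qquad \tau:=n^{-1/2}.
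\]

A point $v=(r,\theta)$ has \emph{level} $y(v):=e^{r-R/2}$ and \emph{direction} $\varphi(v):=\theta/2$, which we regard modulo $\pi$. Levels lie between $e^{-R/2}$ and $e^{R/2}=\Theta(n)$. Let $B(t)$ be the set of vertices of level at most $t$, so that the core is $B(1)$. With $\rho(v):=\sqrt{y(v)}$, we put $\vec v:=\rho(v)(\cos\varphi(v),\sin\varphi(v))$ and
\[
[u,v]:=|\det(\vec u,\vec v)|=\rho(u)\rho(v)\,|\sin(\varphi(u)-\varphi(v))|.
\]

In the coordinates $(y,\varphi)$, the intensity of the vertex process is
\begin{equation}\label{eq:intensity}
\gamma\cdot N\cdot\alpha y^{\alpha-1}\,dy\,\frac{d\varphi}{\pi},\qquad\text{where }\gamma=\frac{1-e^{-2\alpha r}}{(1-e^{-\alpha R})^2}.
\end{equation}
Here $\gamma\le1+o(1)$ everywhere, and $\gamma=1+o(1)$ uniformly for $y\ge n^{-3/4}$. In particular, $\mathbb E|B(t)|=(1+o(1))Nt^\alpha$ for $n^{-2/3}\le t\le e^{R/2}$.

The next three lemmas are proved in Appendix~\ref{app}. Estimates like those in Lemma~\ref{lem:degrees} are well known; see~\cite{gpp,mausruff}.

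\begin{lemma}[Determinant criterion]\label{lem:det}
Let $u$ and $v$ be vertices, possibly equal.
\begin{enumerate}
\item[(a)] If $u\in\Gamma[v]$, then $[u,v]\le1$.
\item[(b)] If $y(u)y(v)\le1$ or $[u,v]\le1/2$, then $u\in\Gamma[v]$.
\item[(c)] If $y(u),y(v)\le e^{R/8}$ and $[u,v]\le1-\tau$, then $u\in\Gamma[v]$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Concentration]\label{lem:conc}
Assign to every point $x$, measurably, a region $A(x)$, and let $\mu(x)$ be the expected number of vertices in it. W.e.h.p., for every vertex $v$, the number of other vertices in $A(v)$ is $\mu(v)\pm(\sqrt{\mu(v)}\log n+\log^2n)$. The same holds simultaneously for polynomially many assignments, and for polynomially many fixed regions.
\end{lemma}

\begin{lemma}[Degrees]\label{lem:degrees}
W.e.h.p., every vertex $v$, with $y=y(v)$, satisfies
\begin{enumerate}
\item[(a)] $\Omega(\sqrt{n/y})-O(\log^2n)\le\deg(v)\le O(\sqrt{n/y}+\log^2n)$;
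\item[(b)] $|\Gamma(v)\cap B(t)|=O(Ny^{-1/2}t^{\alpha-1/2}+\log^2n)$ for all $t>0$;
\item[(c)] $\deg^+(v)=O(Ny^{\alpha-1}+\log^2n)$.
\end{enumerate}
\end{lemma}

\begin{corollary}[Cutoff level]\label{cor:cutoff}
There is a constant $y_*\ge2$ such that w.e.h.p.
\begin{enumerate}
\item[(a)] every subgraph of minimum degree greater than $N/4$ has all its vertices in $B(y_*)$;
\item[(b)] every proper colouring of $G[B(y_*)]$ from a palette of at least $N/2$ colours extends to $G$.
\end{enumerate}
Moreover, w.e.h.p. $\sigma=(1+o(1))N$, $|B(y_*)|=O(N)$ and $\chi=\Theta(N)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:degrees}(b) with $t=y$. If $y_*$ is large enough, a vertex of level $y>y_*$ has at most $N/4$ neighbours in $B(y)$. For (a), use this for the vertex of largest level in the subgraph. For (b), colour the remaining vertices greedily by increasing level. The sizes of $B(1)$ and $B(y_*)$ follow from Lemma~\ref{lem:conc}, and (b) gives $\sigma\le\chi\le|B(y_*)|$.
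\end{proof}

We call $G$ \emph{typical} if it has at most $2n$ vertices and all the properties that we show to hold w.e.h.p. Since $G$ has exactly $n$ vertices with probability $\Theta(n^{-1/2})$, our results also hold in the model with a fixed number of vertices.

\section{Relayed Core Colouring with \texorpdfstring{$\chi$}{chi} colours}

\subsection{Relayed Core Colouring algorithm}

The algorithm uses the parameters
\[
\delta:=\frac{(1-\alpha)(2\alpha-1)}{30},\quad L:=n^\delta,\quad d:=\big\lceil n^{(1-\alpha)/2}L^9\big\rceil,\quad q:=\Big\lceil\frac{n^{1-\alpha}}{\log n}\Big\rceil,\quad c:=\Big\lceil\frac{3}{\delta(1-\alpha)}\Big\rceil,
\]
and the smallest prime $p>\max\{n^b,n^5\}$. Note that $\delta\le1/240$ and
\begin{equation}\label{eq:parameters}
N=\Omega(L^{30}),\qquad N^{\alpha-1/2}=\Theta(L^{15}),\qquad d=\Theta(N^{1/2}L^9).
\end{equation}

The \emph{priority} of $v$ is the pair $(\deg(v),\id(v))$, ordered lexicographically, and $\ell$ is the vertex of highest priority in $G$. The sets of \emph{inner vertices} and of \emph{senders} are
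\[
I:=\{v:\deg(v)\ge\sqrt n/L\},\qquad S:=\{v:\deg(v)\ge\sqrt n/L^2\}.
\]
Vertices outside $I$ are \emph{outer}, and $H:=G[I]$. For a sender $u$, let
\[
A_u:=\Gamma[u]\cap I,\qquad P_u(X):=\prod_{w\in A_u}(X-\id(w))\in\mathbb F_p[X].
\]
A \emph{sample} of $u$ is a triple $(\id(u),z,P_u(z))$ with $z\in\mathbb F_p$ uniformly random.

\begin{description}
\item[Round 1.] Every vertex sends its degree and identifier to all neighbours. Each sender $u$ now knows $P_u$.
\item[Round 2.] Every sender sends an independent sample to each of its neighbours.
\item[Round 3.] Every vertex that received samples picks one of them uniformly at random and forwards it to its neighbour of highest priority.
\item[Round 4.] An inner vertex whose priority exceeds that of all its neighbours acts as leader. It recovers $H$ as in Lemma~\ref{lem:recover}, computes a proper colouring of $H$, and sends each inner vertex its colour.
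\item[Round 5.] Every inner vertex sends its colour to all neighbours. Every outer vertex draws $c$ independent uniform \emph{candidates} from $\{1,\dots,q\}$ and sends them to all neighbours.
\end{description}
Finally, each outer vertex adopts one of its candidates that is neither the colour of an inner neighbour nor a candidate of an outer neighbour of higher priority. In each round, every edge carries $O(\log n)$ bits.

\subsection{The leader and its relays}

\begin{lemma}[Position of the leader]\label{lem:leader}
W.e.h.p., $\ell\in I$ and
\[
B(L)\subseteq I\subseteq B(L^3)\subseteq S\subseteq B(L^5)\subseteq B(N)\subseteq\Gamma[\ell].
\]
In particular, $\ell$ is the only vertex that acts as leader, and $A_\ell=I$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:degrees}(a), the degree thresholds of $I$ and $S$ correspond to levels $\Theta(L^2)$ and $\Theta(L^4)$. This gives the first four inclusions, and the fifth follows from~\eqref{eq:parameters}.

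Let $y_0:=1/(N\log n)$. Then $\mathbb E|B(y_0)|=(1+o(1))N^{1-\alpha}/\log^\alpha n=n^{\Omega(1)}$, so w.e.h.p. $B(y_0)$ contains a vertex. That vertex has degree $\Omega(\sqrt{n/y_0})$, and hence so does $\ell$. By Lemma~\ref{lem:degrees}(a), $y(\ell)=O(y_0)$, so $y(\ell)\le1/N$. Thus $\ell\in I$, and Lemma~\ref{lem:det}(b) gives $B(N)\subseteq\Gamma[\ell]$.
\end{proof}

\begin{lemma}[Relay capacity]\label{lem:relay}
W.e.h.p., $\ell$ receives at least $2d+2$ samples of every sender in Round~3.
\end{lemma}

\begin{proof}
For a sender $u$, let $X_u$ be the set of vertices with level in $(N/2,N]$ whose direction is within $\frac12(NL^5)^{-1/2}$ of $\varphi(u)$. By~\eqref{eq:intensity} and Lemma~\ref{lem:conc}, w.e.h.p. all senders satisfy
\[
|X_u|=\Omega\big(N^{1+\alpha}(NL^5)^{-1/2}\big)=\Omega\big(N^{1/2+\alpha}L^{-5/2}\big).
\]
Fix a typical graph and let $x\in X_u$. Since $y(u)\le L^5$, we have $[u,x]\le1/2$, so $x$ receives a sample of $u$. By Lemma~\ref{lem:leader}, $x$ is adjacent to $\ell$, so it forwards to $\ell$. By Lemma~\ref{lem:degrees}(b) with $t=L^5$, it has $O(N^{1/2}L^{5/2})$ neighbours in $S$.

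The vertices of $X_u$ choose independently. By~\eqref{eq:parameters}, the expected number of them that forward a sample of $u$ is
\[
\Omega(N^\alpha L^{-5})=\Omega(N^{1/2}L^{10})=\Omega(dL).
\]
A Chernoff bound and a union bound over $u$ finish the proof.
\end{proof}

\subsection{Recovering the inner graph}

We first show that every relevant set $A_u$ is close to one that belongs to a vertex of smaller level. These vertices need not be inner, which is why $S$ is larger than $I$.

\begin{lemma}[Near-twins]\label{lem:twins}
W.e.h.p., for every $u\in B(L^3)$, either $A_u=I$ or there is a vertex $v$ with $y(v)<y(u)$ and $|A_u\triangle A_v|\le d$.
\end{lemma}

\begin{proof}
If $y(u)\le L^{-3}$, then $A_u=I$ by Lemma~\ref{lem:det}(b), because $I\subseteq B(L^3)$. So assume $y(u)>L^{-3}$, and put $\xi:=N^{-1/2}L^2$. The expected number of vertices $v$ with
\[
(1-2\xi)\rho(u)\le\rho(v)\le(1-\xi)\rho(u),\qquad|\varphi(v)-\varphi(u)|\le\xi
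\]
is $\Theta(Ny(u)^\alpha\xi^2)=\Omega(L)$. By Lemma~\ref{lem:conc}, w.e.h.p. such a $v$ exists for every $u$. For $w\in I$ we then have
\[
\big|[w,u]-[w,v]\big|\le\rho(w)\big(|\rho(u)-\rho(v)|+\rho(u)\xi\big)\le3\xi L^3.
\]

Let $w\in A_u\triangle A_v$. Since $L^3\le e^{R/8}$, Lemma~\ref{lem:det} shows that one of $[w,u]$ and $[w,v]$ is at most $1$ and the other exceeds $1-\tau$. Hence
\[
\big|[w,u]-1\big|\le\eta:=4\xi L^3=o(1)\qquad\text{and}\qquad y(w)\le L^3.
\]
These two conditions define a region that depends only on $u$. In each direction they confine $y(w)$ to a subinterval of $[0,L^3]$ whose endpoints have ratio $1+O(\eta)$. By~\eqref{eq:intensity}, the region contains $O(N\eta L^{3\alpha})=O(N^{1/2}L^8)=o(d)$ vertices in expectation. By Lemma~\ref{lem:conc}, w.e.h.p. it contains at most $d$ vertices, for every $u$.
\end{proof}

The leader does not know which pairs are near-twins, so it tries all pairs. The next lemma ensures that a wrong guess does no harm.

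\begin{lemma}[No false solutions]\label{lem:decode}
Let $P,P'\in\mathbb F_p[X]$ have degree at most $m$, and let $z_1,\dots,z_{2d+2}\in\mathbb F_p$ be independent and uniform. With probability at least $1-(2d+2)(m+d)/p$, all polynomials $f,g$ of degree at most $d$ with
\begin{equation}\label{eq:system}
f(z_i)P(z_i)=g(z_i)P'(z_i)\qquad(i=1,\dots,2d+2)
\end{equation}
satisfy $fP=gP'$.
\end{lemma}

\begin{proof}
The vector space $V_0:=\{fP-gP':\deg f,\deg g\le d\}$ has dimension at most $2d+2$. Let $V_i$ consist of its members that vanish at $z_1,\dots,z_i$. If $V_{i-1}\ne\{0\}$, fix a nonzero member. It has at most $m+d$ roots, so $\dim V_i<\dim V_{i-1}$ except with probability $(m+d)/p$. Hence $V_{2d+2}=\{0\}$ with the stated probability.
\end{proof}

\begin{lemma}[Recovering $H$]\label{lem:recover}
After Round~3, the leader can compute $H$ in polynomial time w.h.p.
\end{lemma}

\begin{proof}
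Fix a typical graph, and fix choices of the relays for which the conclusion of Lemma~\ref{lem:relay} holds. These choices are independent of the evaluation points. So for each sender $u$, the leader holds values of $P_u$ at $2d+2$ independent uniform points. Apply Lemma~\ref{lem:decode} with these points to $P=P_u$ and $P'=P_v$, for all $u,v\in S$. The total failure probability is $O(n^4/p)=O(1/n)$. Assume that no failure occurs.

The leader maintains a set of \emph{known} senders $v$, for which it has computed $P_v$. Initially only $\ell$ is known. For a known $v$ and an unknown $u$, the equations~\eqref{eq:system} form a linear system in the coefficients of $f$ and $g$, and the leader has all of its entries. If there is a solution $(f,g)\neq(0,0)$, then $fP_u=gP_v$, which forces $f\ne0$. The leader then computes $P_u=gP_v/f$, and $u$ becomes known. It repeats this until no pair yields a new known sender. This takes polynomial time, and every polynomial computed is correct.

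If $|A_u\triangle A_v|\le d$, a nonzero solution exists, namely
\[
f=\prod_{w\in A_v\setminus A_u}(X-\id(w)),\qquad g=\prod_{w\in A_u\setminus A_v}(X-\id(w)).
\]
Recall that $A_\ell=I$ and $B(L^3)\subseteq S$. By Lemma~\ref{lem:twins} and induction on the level, every vertex of $B(L^3)$ becomes known. This includes every $u\in I$. The leader obtains $A_u$ by testing which identifiers of inner vertices are roots of $P_u$.
\end{proof}

\subsection{Colouring the outer vertices}

\begin{lemma}[Free candidates]\label{lem:outer}
Fix a typical graph and any colouring of $I$. W.h.p., every outer vertex has a candidate that it may adopt.
\end{lemma}

\begin{proof}
An outer vertex $v$ has $y(v)>L$, so $\deg^+(v)=O(NL^{\alpha-1})$ by Lemma~\ref{lem:degrees}(c). Every neighbour that forbids colours at $v$ has degree at least $\deg(v)$ and forbids at most $c$ colours. The candidates of $v$ are independent of the forbidden set. So all of them are forbidden with probability at most
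\[
\Big(\frac{c\deg^+(v)}{q}\Big)^c=\big(O(L^{\alpha-1}\log n)\big)^c\le n^{-3+o(1)}.
\]
A union bound over $v$ completes the proof.
\end{proof}

\subsection{Proof of the optimal colouring theorem}

\begin{theorem}[Reduction to the inner graph]\label{thm:reduction}
W.h.p. the following holds. If the leader colours $H$ properly with colours from $\{1,\dots,K\}$, then RCC colours $G$ properly with colours from $\{1,\dots,K\}$ in five rounds. All local computation other than the colouring of $H$ takes polynomial time.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:leader}, \ref{lem:recover} and~\ref{lem:outer}, w.h.p. the leader recovers $H$, reaches every inner vertex in Round~4, and all outer vertices adopt a colour. An outer vertex avoids the colours of its inner neighbours. Of two adjacent outer vertices, the one of lower priority avoids all candidates of the other. So the colouring is proper. Since $H$ contains the core, $K\ge\sigma\ge q$, and the outer vertices use no colour above $K$.
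\end{proof}

If the leader colours $H$ optimally, then $K=\chi(H)\le\chi(G)$. This proves the first item of Theorem~\ref{thm:main}.

\section{Colouring with \texorpdfstring{$\chi+O(\sqrt\chi\log\chi)$}{almost chi} colours in polynomial time}

It remains to colour $H$ almost optimally in polynomial time, without access to coordinates.

In a graph $F$, we say that $u$ \emph{dominates} $v$ if $\Gamma[v]\subseteq\Gamma[u]$. The \emph{width} of $F$ is the largest size of a vertex set in which no member dominates another. If $F$ has width $W$, then by Dilworth's theorem its vertices can be partitioned into $W$ \emph{chains}, that is, sequences in which each vertex dominates all later ones. Such a partition can be found by bipartite matching~\cite{fulkerson}. Every chain is a clique.

\subsection{Rounding a fractional colouring}

\begin{lemma}[Rounding along chains]\label{lem:round}
A graph $F$ with $m\ge2$ vertices, independence number $k$ and width $W$ can be coloured in time $m^{O(k)}$ with at most $\chi(F)+3+W\lceil4k\log_2m\rceil$ colours.
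\end{lemma}

\begin{proof}
Compute a partition into $W$ chains, and list all nonempty independent sets $J$. Find an optimal extreme point $z$ of the linear program
\[
\min\sum_Jz_J\qquad\text{subject to}\qquad\sum_{J\ni v}z_J=1\ \ (v\in V(F)),\qquad z\ge0.
\]
Its value is at most $\chi(F)$. At most $m$ coordinates of $z$ are nonzero, and all lie in $[0,1]$. For an initial segment $T$ of a chain, define its \emph{coverage} as $\sum_Jz_J|J\cap T|$. Initially this equals $|T|$.

We round $z$ in phases. Let $\mathcal F$ be the family of sets with $0<z_J<1$, and suppose that $f:=|\mathcal F|\ge4$. Each $J$ meets each chain at most once. For every chain, list the sets of $\mathcal F$ that meet it, sorted by the position of the common vertex. Cut each list into consecutive \emph{blocks} of $4k$ sets, leaving a remainder of fewer than $4k$. The lists have total length at most $kf$, so there are at most $f/4$ blocks.

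Consider the polytope of vectors in $[0,1]^{\mathcal F}$ that have the same sum as $z$ on each block and on all of $\mathcal F$. Replace the restriction of $z$ to $\mathcal F$ by an extreme point of this polytope. The new vector has at most $f/4+1\le f/2$ fractional coordinates, and $\sum_Jz_J$ is unchanged. The sets of $\mathcal F$ that meet an initial segment $T$ consist of some blocks and fewer than $4k$ further sets. So the coverage of $T$ drops by at most $4k$. A phase multiplies the common denominator of $z$ by a subdeterminant of a $0/1$ matrix, so all numbers keep polynomial length.

After at most $\log_2m$ phases, at most three coordinates are fractional, and we round them up. We obtain a family $\mathcal J$ of at most $\chi(F)+3$ independent sets such that, with $D:=\lceil4k\log_2m\rceil$,
\begin{equation}\label{eq:cover}
\sum_{J\in\mathcal J}|J\cap T|\ge|T|-D\qquad\text{for every initial segment $T$ of a chain.}
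\end{equation}

Call a pair $(J,u)$ with $u\in J\in\mathcal J$ a \emph{slot} of the chain containing $u$, and sort the slots of each chain by the position of $u$. Give each of the first $D$ vertices of a chain a colour of its own. For $i\ge1$, assign the $(D+i)$th vertex $v$ to the $i$th slot $(J,u)$, and give it colour $J$. By~\eqref{eq:cover}, this slot exists and $u$ is not later than $v$. Hence $u$ dominates $v$.

Suppose that adjacent vertices $v,v'$ both get colour $J$, through slots $(J,u)$ and $(J,u')$. Then $u\ne u'$. From $v'\in\Gamma[v]\subseteq\Gamma[u]$ we get $u\in\Gamma[v']\subseteq\Gamma[u']$. This contradicts the independence of $J$.
\end{proof}

\subsection{Independence number and width near the core}

\begin{lemma}[Few chains]\label{lem:width}
W.e.h.p., every induced subgraph of $G[B(y_*)]$ has independence number $O(1)$ and width $O(\sqrt N)$.
\end{lemma}

\begin{proof}
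By Lemma~\ref{lem:det}(b), two vertices of $B(y_*)$ are adjacent if their directions differ by at most $1/(2y_*)$. So the independence number is at most $\lceil2\pi y_*\rceil$.

For the width, put $s:=\lceil\sqrt N\rceil$ and $h:=2\pi y_*^{3/2}/s$. Take $\varphi(v)\in[0,\pi)$, and place $v\in B(y_*)$ in the \emph{cell} $(i(v),j(v)):=(\lfloor s\varphi(v)/\pi\rfloor,\lfloor\rho(v)/h\rfloor)$. Since $2\alpha>1$ and $\rho$ is bounded, \eqref{eq:intensity} shows that each cell contains $O(Nh/s)=O(1)$ vertices in expectation.

Let $u,v\in B(y_*)$ and $a:=|i(u)-i(v)|+1$. We claim that $u$ dominates $v$ in $G[B(y_*)]$ if $j(v)-j(u)>a$. Indeed, then $\rho(v)-\rho(u)\ge ah$ and $|\varphi(u)-\varphi(v)|\le a\pi/s$. Every $w\in\Gamma[v]\cap B(y_*)$ has $[w,v]\le1$, so
\[
[w,u]\le\frac{\rho(u)}{\rho(v)}[w,v]+y_*|\varphi(u)-\varphi(v)|\le1-\frac{ah}{\sqrt{y_*}}+\frac{a\pi y_*}{s}=1-\frac{a\pi y_*}{s}\le1-\tau.
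\]
By Lemma~\ref{lem:det}(c), $w\in\Gamma[u]$, which proves the claim.

Domination is inherited by induced subgraphs. So if no member of a nonempty set $U$ dominates another in some induced subgraph, then $|j(u)-j(v)|\le|i(u)-i(v)|+1$ for all $u,v\in U$. Define
\[
g(i):=\min_{u\in U}\big(j(u)+|i-i(u)|\big)\qquad(0\le i<s).
\]
Then $|g(i+1)-g(i)|\le1$ and $0\le g(0)=O(s)$, so there are $O(s3^s)$ possible functions $g$. Every $v\in U$ satisfies $g(i(v))\le j(v)\le g(i(v))+1$. Thus $U$ lies in $2s$ cells determined by $g$.

For a fixed $g$, the number of vertices in these cells is Poisson with mean $O(s)$. For a large constant $c'$, it exceeds $c's$ with probability at most $e^{-2s}$. A union bound over $g$ gives total failure probability $O(s3^se^{-2s})=n^{-\omega(1)}$.
\end{proof}

\subsection{Proof of the polynomial-time colouring theorem}

\begin{theorem}[Colouring the inner graph]\label{thm:poly}
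There is an algorithm that, for typical $G$, takes the abstract graph $H$ and colours it with $\chi(G)+O(\sqrt N\log N)$ colours in polynomial time.
\end{theorem}

\begin{proof}
For $j=|I|,|I|-1,\dots$, let $H_j$ be what remains of $H$ after repeatedly deleting vertices of degree less than $j$. Colour $H_j$ by Lemma~\ref{lem:round}, and let $K_j$ be the number of colours used, with $K_j=0$ if $H_j$ is empty. Stop at the first $j$ with $K_j\ge j$. Then reinsert the deleted vertices in reverse order. Each has fewer than $j\le K_j$ coloured neighbours when it is reinserted, so the colouring extends greedily to $H$ without new colours.

The graph $H_{\sigma-1}$ contains the core, so the procedure stops at some $j\ge\sigma-1>N/4$. By Corollary~\ref{cor:cutoff}(a), every graph $H_j$ that it considers is an induced subgraph of $G[B(y_*)]$. By Lemma~\ref{lem:width}, each call to Lemma~\ref{lem:round} therefore has $m=O(N)$, $k=O(1)$ and $W=O(\sqrt N)$. So the running time is polynomial, and $K_j\le\chi(G)+O(\sqrt N\log N)$.
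\end{proof}

Since $\chi=\Theta(N)$, Theorems~\ref{thm:reduction} and~\ref{thm:poly} prove the second item of Theorem~\ref{thm:main}.

\section{Clique number, chromatic number and degeneracy}

We now prove Theorem~\ref{thm:structure}. Since $\sigma=(1+o(1))N$ w.e.h.p., we may compare all quantities with $N$. To obtain an error term $o(1)$, it suffices to obtain error $O(\eps)$ w.e.h.p. for each fixed $\eps>0$.

\subsection{Upper bounds}

We use the planar Blaschke--Santal\'o inequality (see~\cite{schneider}). It states that an origin-symmetric convex body $Z\subset\mathbb R^2$ and its polar $Z^\circ=\{x:\langle x,z\rangle\le1\text{ for all }z\in Z\}$ satisfy $\area(Z)\area(Z^\circ)\le\pi^2$.

\begin{lemma}[Clique number]\label{lem:omega}
W.e.h.p., $\omega\le(1+o(1))N$.
\end{lemma}

\begin{proof}
Let $Q$ be a maximum clique. Since $|Q|\ge\sigma$, Corollary~\ref{cor:cutoff}(a) gives $Q\subseteq B(y_*)$. Let $Z$ be the convex hull of $\{\pm\vec v:v\in Q\}$. By Lemma~\ref{lem:det}(a) and bilinearity, $|\det(x,x')|\le1$ for all $x,x'\in Z$. So $Z^\circ$ contains the rotation of $Z$ by a right angle. Hence $\area(Z)\le\pi$, by the Blaschke--Santal\'o inequality if $Z$ has interior points, and trivially otherwise.

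Fix $\eps\in(0,1)$, and let $Z'$ be the union of the closed squares of the grid $\eps\mathbb Z^2$ that meet $Z$. This set is origin-symmetric and lies within distance $2\eps$ of $Z$. As $Z$ is convex and has bounded diameter, $\area(Z')\le\pi+O(\eps)$. By~\eqref{eq:intensity}, for a fixed origin-symmetric set $Z'$, the expected number of vertices $v$ with $\vec v\in Z'$ is at most
\[
(1+o(1))N\int_{Z'}\frac\alpha\pi|x|^{2\alpha-2}\,dx\le(1+o(1))N\Big(\frac{\area(Z')}{\pi}\Big)^\alpha.
\]
The inequality holds because the integrand decreases in $|x|$, so a centred disk maximises the integral among sets of given area. The number of possible sets $Z'$ does not depend on $n$. Lemma~\ref{lem:conc} thus gives $|Q|\le(1+O(\eps))N$ w.e.h.p.
\end{proof}

A lattice vector is \emph{primitive} if it is nonzero and not a multiple of another lattice vector by an integer greater than $1$. By Siegel's mean value theorem~\cite{siegel}, there is a probability distribution on the lattices of determinant $1$ in $\mathbb R^2$ under which every Borel set $A$ contains $6\area(A)/\pi^2$ primitive vectors in expectation.

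\begin{lemma}[Colouring by lattices]\label{lem:lattice}
W.e.h.p., $\chi\le((\pi/3)^\alpha+o(1))N$.
\end{lemma}

\begin{proof}
Fix $\eps\in(0,1)$, and put $t_0:=\pi/3$ and $M:=\lceil\alpha t_0^\alpha(1+\eps)^2N\rceil$. Draw $M$ independent lattices from Siegel's distribution and scale them by $1+\eps$. A \emph{slot} is a pair $\pm x$ of primitive vectors of one of these lattices with $|x|^2\le y_*$. It has level $|x|^2$ and a direction modulo $\pi$. Distinct slots of the same lattice are linearly independent, so they satisfy $|\det(x,x')|\ge(1+\eps)^2$. In particular, each lattice has $O(1)$ slots.

Split the directions into $a:=\lceil\pi y_*/\eps\rceil$ equal sectors. For $t\le y_*$, the expected number of slots of level at most $t$ in a given sector is
\[
M\cdot\frac12\cdot\frac6{\pi^2}\cdot\frac{\pi t}{a(1+\eps)^2}=\alpha t_0^{\alpha-1}t\,\frac Na+O(1).
\]
By the law of large numbers, we can fix the lattices so that the actual counts are within $o(N)$ of these values. By Lemma~\ref{lem:conc}, w.e.h.p. each sector contains $t^\alpha N/a+o(N)$ vertices of level at most $t$. Both estimates are uniform in $t\le y_*$, because the counts are monotone in $t$ and their limits are continuous.

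Concavity gives $t^\alpha\le(1-\alpha)t_0^\alpha+\alpha t_0^{\alpha-1}t$. So there is an integer $D=(1-\alpha)t_0^\alpha N/a+o(N)$ such that, in every sector and up to every level $t\le y_*$, vertices outnumber slots by at most $D$. In each sector, sort the vertices of $B(y_*)$ and the slots by level. Give each of the first $D$ vertices a colour of its own. Assign the $(D+i)$th vertex to the $i$th slot, whose level is at most that of the vertex, and use the lattice of this slot as its colour.

If $v$ and $v'$ are assigned to distinct slots $x$ and $x'$ of one lattice, then
\[
[v,v']\ge|x||x'|\,|\sin(\varphi(v)-\varphi(v'))|\ge|\det(x,x')|-\frac{2\pi y_*}{a}\ge(1+\eps)^2-2\eps>1.
\]
So the colouring of $B(y_*)$ is proper by Lemma~\ref{lem:det}(a). Its palette has $M+aD=(t_0^\alpha+O(\eps))N$ colours, and it extends to $G$ by Corollary~\ref{cor:cutoff}(b).
\end{proof}

\subsection{Lower bounds}

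\begin{lemma}[Chromatic number]\label{lem:chilower}
W.e.h.p., $\chi\ge\big(\cosh(\alpha\log(2/\sqrt3))-o(1)\big)N$.
\end{lemma}

\begin{proof}
Fix $1<t<2/\sqrt3$. Among any three vertices of $B(t)$, two have directions within $\pi/3$ of each other modulo $\pi$. They satisfy $[u,v]\le t\sqrt3/2\le1-\tau$, so they are adjacent. Hence a proper colouring uses each colour at most twice in $B(t)$. By Lemma~\ref{lem:det}(b), a vertex of $B(1/t)$ is adjacent to all other vertices of $B(t)$, so its colour appears only once there. Therefore, w.e.h.p.,
\[
\chi\ge|B(1/t)|+\frac{|B(t)|-|B(1/t)|}{2}=\Big(\frac{t^\alpha+t^{-\alpha}}2-o(1)\Big)N.
\]
Now let $t$ tend to $2/\sqrt3$.
\end{proof}

\begin{lemma}[Degeneracy]\label{lem:kappa}
W.e.h.p., $\kappa\ge(9/8)^\alpha\sigma$.
\end{lemma}

\begin{proof}
As in~\cite{bmrs}, we bound the minimum degree of a centred ball, here $B(\sqrt2)$. Put $h(\psi):=\min\{\sqrt2,\,1/(\sqrt2\sin^2\psi)\}$, and let $v\in B(\sqrt2)$. By Lemma~\ref{lem:det}(c), every vertex $w$ with $y(w)\le(1-\tau)^2h(\varphi(w)-\varphi(v))$ lies in $B(\sqrt2)\cap\Gamma[v]$. By~\eqref{eq:intensity} and Lemma~\ref{lem:conc}, w.e.h.p. the minimum degree of $G[B(\sqrt2)]$ is at least $(1-o(1))N\,\mathbb E[h(\psi)^\alpha]$, where $\psi$ is uniform on $[0,\pi/2]$.

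Since $2\alpha>1$, Jensen's inequality gives $\mathbb E[h^\alpha]\ge(\mathbb E[h^{1/2}])^{2\alpha}$. Finally,
\[
\mathbb E[h^{1/2}]=\frac2\pi\Big(2^{1/4}\,\frac\pi4+2^{-1/4}\int_{\pi/4}^{\pi/2}\frac{d\psi}{\sin\psi}\Big)=\frac{2^{1/4}}2+\frac{2^{3/4}}{\pi}\log(1+\sqrt2)=1.066\ldots>\sqrt{9/8}.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:omega}--\ref{lem:kappa} and $\omega\ge\sigma$ give the three estimates in Theorem~\ref{thm:structure}. Its last sentence follows from $\alpha>1/2$, since $\cosh(\frac12\log(2/\sqrt3))>1.0025$ and $(27/(8\pi))^{1/2}>1.036$.

\appendix
\section{Omitted proofs}\label{app}

\subsection{Adjacency and concentration}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
Let $r$ and $r'$ be the radii of $u$ and $v$. If $r+r'\le R$, that is, $y(u)y(v)\le1$, then the distance is at most $R$ by the triangle inequality, and $[u,v]\le1$. All claims hold in this case.

Now let $r+r'>R$. The distance $D$ satisfies $\cosh D=\cosh(r-r')+2\sinh r\sinh r'\sin^2(\varphi(u)-\varphi(v))$. We have
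\begin{align*}
\cosh R-\cosh(r-r')&=\tfrac12e^R(1-e^{r-r'-R})(1-e^{r'-r-R}),\\
2\sinh r\sinh r'&=\tfrac12e^{r+r'}(1-e^{-2r})(1-e^{-2r'}).
\end{align*}
Hence $D\le R$ if and only if
\[
[u,v]^2\le\Lambda:=\frac{1-e^{r-r'-R}}{1-e^{-2r'}}\cdot\frac{1-e^{r'-r-R}}{1-e^{-2r}}.
\]
Since $-2r'<r-r'-R\le-r'$, the first factor lies between $1/(1+e^{-r'})$ and $1$. Likewise, the second lies between $1/(1+e^{-r})$ and $1$. So $1/4\le\Lambda\le1$, which gives (a) and (b). In (c) we have $r,r'\le5R/8$, and therefore $r,r'>3R/8$. Thus $\sqrt\Lambda\ge1-e^{-3R/8}\ge1-\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
A Poisson variable with mean $\mu$ deviates from $\mu$ by more than $\lambda$ with probability at most $2\exp(-\lambda^2/(2\mu+2\lambda/3))$. For $\lambda=\sqrt\mu\log n+\log^2n$, this is at most $2\exp(-\frac38\log^2n)$. This settles fixed regions. By the Mecke equation~\cite[Theorem~4.1]{lastpenrose}, the expected number of vertices $v$ for which the count in $A(v)$ deviates by more than the stated amount is at most $2n\exp(-\frac38\log^2n)=n^{-\omega(1)}$. A union bound covers polynomially many assignments.
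\end{proof}

\subsection{Degree properties of HRG}

\begin{proof}[Proof of Lemma~\ref{lem:degrees}]
For a uniform direction $\psi$ and $x\ge0$, we have $\Pr(|\sin\psi|\le x)\le x$. By Lemma~\ref{lem:det}(a) and~\eqref{eq:intensity}, the expected number of neighbours in $B(t)$ of a point of level $y$ is at most
\[
(1+o(1))N\int_0^t(ys)^{-1/2}\alpha s^{\alpha-1}\,ds=O(Ny^{-1/2}t^{\alpha-1/2}).
\]
Apply Lemma~\ref{lem:conc} for the $O(\log n)$ powers of two $t$ between $e^{-R/2}$ and $2e^{R/2}$. By monotonicity in $t$, this gives (b). The case $t=e^{R/2}$ gives the upper bound in (a).

By Lemma~\ref{lem:det}(b), $v$ is adjacent to every other vertex whose direction is within $\frac12(ye^{R/2})^{-1/2}\le\frac12$ of $\varphi(v)$. There are $\Theta(\sqrt{n/y})$ such vertices in expectation, so Lemma~\ref{lem:conc} gives the lower bound in (a).

Part (c) is trivial if $\deg(v)\le c'\log^2n$, where $c'$ is a large constant. Otherwise, (a) shows that every $u$ with $\deg(u)\ge\deg(v)$ satisfies $\sqrt{n/y(u)}=\Omega(\deg(v))=\Omega(\sqrt{n/y})$. Hence $y(u)=O(y)$, and (c) follows from (b) with $t=O(y)$.
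\end{proof}

\end{document}
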